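\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{An entropy proof of the convergence of spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a measure-preserving action of the free group $F_m$ on a probability
space $(X,\nu)$. The free generators act by transformations
$T_1,\dots,T_m$. We put $T_{-i}=T_i^{-1}$ and $\A=\{\pm1,\dots,\pm m\}$.
The elements of even length form a subgroup, denoted by $F_m^2$.

Fix also a stochastic matrix $\Pi=(p_{ij})_{i,j\in\A}$ whose stationary
distribution $p=(p_i)_{i\in\A}$ is unique and strictly positive. The
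\emph{spherical averages} of a function $\varphi\in L_1(X,\nu)$ are
\begin{equation}\label{avg}
s_n^\Pi\varphi(x)=\sum_{i_1,\dots,i_n\in\A}
p_{i_1}p_{i_1i_2}\cdots p_{i_{n-1}i_n}\,
\varphi(T_{i_n}\cdots T_{i_1}x).
\end{equation}
As usual, $\varphi\in L\log L$ means that $|\varphi|\log^+|\varphi|$ is
integrable.

\begin{definition}
The matrix $\Pi$ \emph{generates the free group} if its zero entries are
exactly the entries $p_{i,-i}$. It satisfies the \emph{symmetry condition}
if
\begin{equation}\label{sym}
p_{-i}=p_i,\qquad p_i\,p_{-i,-j}=p_j\,p_{ji}\qquad(i,j\in\A).
\end{equation}
\end{definition}

The first property forces $m\ge2$: for $m=1$ it would make $\Pi$ the
identity matrix, which has many stationary distributions. The second gives
a word and its inverse the same weight in \eqref{avg}, so it does not
matter whether $\varphi$ is composed with the transformations or with their
inverses.

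Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Bufetov \cite{Buf}]\label{main}
Let $\Pi$ generate the free group and satisfy \eqref{sym}. If
$\varphi\in L\log L(X,\nu)$, then there is an $F_m^2$-invariant function
$\bar\varphi$ such that $s_{2n}^\Pi\varphi\to\bar\varphi$ almost everywhere
and in $L_1(X,\nu)$.
\end{theorem}

\begin{remark}
The operators $s^\Pi_{2n}$ preserve integrals over $F_m^2$-invariant sets,
so $\bar\varphi$ is the conditional expectation of $\varphi$ given these
sets. The space $(X,\nu)$ need not be a Lebesgue space.
\end{remark}

The idea is to read the hypothesis $\varphi\in L\log L$ as finiteness of
entropy. The averages come from the powers of a Markov operator, and the
losses of entropy under successive applications of this operator have a
finite sum. These losses control the difference between the powers and a
sequence that converges by the martingale theorem; see inequality
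\eqref{key}. Apart from elementary measure theory, we use only Jensen's
inequality and two classical theorems of Doob, stated in
Section~\ref{lemmas}.

The same proof covers a larger class of matrices.

\begin{definition}
A nonnegative square matrix is \emph{irreducible} if the directed graph of
its positive entries is strongly connected. The matrix $\Pi$ is
\emph{strictly irreducible} if both $\Pi$ and $\Pi\Pi^T$ are irreducible.
\end{definition}

\begin{theorem}\label{irr}
The conclusion of Theorem~\ref{main} holds for every
$\varphi\in L\log L(X,\nu)$ whenever $\Pi$ is strictly irreducible and
satisfies \eqref{sym}. If $\varphi\in L_q(X,\nu)$ with $1<q<\infty$, the
averages also converge in $L_q$.
\end{theorem}

For $\varphi\in L_q$ this is Theorem~2 of \cite{Buf}. The extension to
$L\log L$ appears to be new.

\section{History}

Martingales were applied to ergodic theorems for countable groups in 1965
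by Oseledets \cite{Ose}, who treated convolution powers of a symmetric
measure. For uniform averages over spheres of even radius in $F_m$, mean
convergence is due to Guivarc'h \cite{Gui} (1969). Pointwise convergence
followed in 1994, in $L_2$ by Nevo \cite{Nev} and in $L_q$, $q>1$, by Nevo
and Stein \cite{NS}.

In 2002 Bufetov \cite{Buf} proved Theorem~\ref{main}. He worked with a
Markov operator $P$, which goes back to Grigorchuk \cite{Gri}, Thouvenot
and Bufetov \cite{Buf0}, with an involution $U$ conjugating $P$ to $P^*$,
and with Rota's theorem \cite{Rot} on the convergence of $(P^*)^nP^n$. For
uniform weights he expressed $UP^{2n-1}$ as a linear combination of
$(P^*)^nP^n$ and $(P^*)^{n-1}P^{n-1}$, which gives convergence at once. For
general weights his substitute is the one-sided bound
$cUP^{2n-1}\le(P^*)^nP^n$, which gives a maximal inequality. Convergence
then takes several more steps: the $K$-property of a skew product, obtained
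from the Rohlin--Sinai theorem; a zero--two law; triviality of the tail
sigma-algebra; and an approximation argument.

We take $P$, $U$ and the use of Rota's theorem from \cite{Buf}, where the
last idea is credited to Nevo. We replace the one-sided bound by the
two-sided estimate \eqref{key}, after which none of the further steps is
needed.

Anantharaman-Delaroche \cite{AD} later carried the argument for uniform
weights over to von Neumann algebras, and Bufetov, Klimenko and Series
\cite{BKS} adapted the general argument to Fuchsian groups. Bowen and Nevo
\cite{BN} found a different proof, by covering arguments on horospheres.
It applies to weights that are asymptotically given by a density with
respect to the uniform measure on the boundary of $F_m$; nonuniform
stationary Markov measures are singular to that measure. Bowen, Bufetov and
Romaskevich \cite{BBR} obtained a mean ergodic theorem without
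\eqref{sym}. Tao \cite{Tao} showed that $L\log L$ cannot be replaced by
$L_1$ in Theorem~\ref{main}.

R\'enyi \cite{Ren} used the decrease of relative entropy to prove
convergence of finite Markov chains. Bounding $L_1$-distances by losses of
entropy, through Pinsker's inequality, is also a known method (see, for
example, \cite{Yu}), and Lemma~\ref{osc} below is an inequality of that
kind. In $L_2$, telescoping series were used to prove pointwise convergence
by Burkholder and Chow \cite{BC}. What we add is the use of the entropy
loss as a pointwise error term in Rota's theorem.

\section{The Markov operator}

From now on \eqref{sym} is assumed. Put $Y=X\times\A$ and
$\eta=\nu\times p$, and define three operators on $L_1(Y,\eta)$:
\begin{gather*}
Pf(x,i)=\sum_j p_{ij}f(T_ix,j),\\
Uf(x,i)=f(T_ix,-i),\qquad Sf(x,i)=\sum_j p_{-i,j}f(x,j).
\end{gather*}

\begin{proposition}\label{fact}
The operators $U$ and $S$ are self-adjoint, $U^2=\mathrm{Id}$, $P=US$,
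$P^*=SU$, and
\begin{equation}\label{middle}
UP^{2n+1}=(P^*)^nSP^n\qquad(n\ge0).
\end{equation}
\end{proposition}

\begin{proof}
The map $(x,i)\mapsto(T_ix,-i)$ is an involution, and it preserves $\eta$
because $p_{-i}=p_i$. This proves the claims about $U$. Replacing $j$ by
$-j$ in \eqref{sym} gives $p_ip_{-i,j}=p_jp_{-j,i}$, so $S$ is
self-adjoint. The definitions give $P=US$. Hence $P^*=SU$, and both sides
of \eqref{middle} equal $S(US)^{2n}$.
\end{proof}

In particular $U$, $S$, $P$ and $P^*$ are positive, fix the constants and
preserve the integral. Being given by finite sums, they also preserve
almost everywhere convergence.

\begin{lemma}\label{powers}
Let $\Pi$ generate the free group, and let $f\in L\log L(Y,\eta)$ be
nonnegative. Then $P^{2n}f$ converges almost everywhere and in
$L_1(Y,\eta)$. The limit is an $F_m^2$-invariant function of $x$ alone.
\end{lemma}

This lemma implies Theorem~\ref{main}. Indeed, by linearity we may take
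$\varphi\ge0$, and for $f(x,i)=\varphi(x)$ iteration of $P$ gives
\[
s_n^\Pi\varphi(x)=\sum_i p_i\,P^nf(x,i).
\]

\section{Proof of Lemma \ref{powers}}

Let $\Phi(t)=t\log t$, with $\Phi(0)=0$. On $[0,\infty)$ this function is
continuous, strictly convex and bounded below by $-1/e$. For a vector
$v\in[0,\infty)^\A$ define the \emph{entropy loss}
\begin{equation}\label{loss}
D(v)=\sum_i p_i\Big[\sum_j p_{ij}\Phi(v_j)
-\Phi\Big(\sum_j p_{ij}v_j\Big)\Big].
\end{equation}
Each bracket is nonnegative by Jensen's inequality. We need two facts, both
proved in Section~\ref{lemmas}.

\begin{lemma}\label{osc}
Let $\Pi$ generate the free group. For every $\eps>0$ there is a constant
$C_\eps$ such that
\[
|v_j-v_i|\le\eps v_i+C_\eps D(v)
\qquad\text{for all } v\in[0,\infty)^\A \text{ and } i,j\in\A.
\]
\end{lemma}

\begin{lemma}[Rota \cite{Rot}]\label{rota}
If $f\in L\log L(Y,\eta)$, then $(P^*)^nP^nf$ converges almost everywhere
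and in $L_1(Y,\eta)$.
\end{lemma}

In view of \eqref{middle} and Lemma~\ref{rota}, the task is to show that
the middle factor $S$ can be dropped in the limit.

Write $f_n=P^nf$ and $d_n(x)=D(f_n(x,\cdot))$, and regard $d_n$ also as a
function on $Y$. Since $-1/e\le\Phi(f_{n+1})\le P(\Phi(f_n))$, all the
functions $\Phi(f_n)$ are integrable. By stationarity of $p$ and the
definition of $P$,
\[
d_n(x)=\sum_j p_j\Phi\big(f_n(x,j)\big)
-\sum_i p_i\Phi\big(f_{n+1}(T_i^{-1}x,i)\big).
\]
As the $T_i$ preserve $\nu$, we get
$\int d_n\,d\eta=\int\Phi(f_n)\,d\eta-\int\Phi(f_{n+1})\,d\eta$. Therefore
\[
\sum_{n\ge0}\int(P^*)^nd_n\,d\eta=\sum_{n\ge0}\int d_n\,d\eta
\le\int\Phi(f)\,d\eta+\frac1e<\infty.
\]
The functions $d_n$ and $(P^*)^nd_n$ are nonnegative, so
\begin{equation}\label{null}
d_n\to0\quad\text{and}\quad(P^*)^nd_n\to0
\qquad\text{almost everywhere and in }L_1.
\end{equation}

By Lemma~\ref{osc},
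\begin{equation}\label{flat}
|f_n(x,j)-f_n(x,i)|\le\eps f_n(x,i)+C_\eps d_n(x).
\end{equation}
Averaging over $j$ with the weights $p_{-i,j}$ gives
$|Sf_n-f_n|\le\eps f_n+C_\eps d_n$. Apply the positive operator $(P^*)^n$
and use \eqref{middle}:
\begin{equation}\label{key}
\big|UP^{2n+1}f-(P^*)^nP^nf\big|
\le\eps\,(P^*)^nP^nf+C_\eps\,(P^*)^nd_n.
\end{equation}
Let $g$ be the limit in Lemma~\ref{rota}. By \eqref{null}, the right side
of \eqref{key} tends to $\eps g$ almost everywhere and in $L_1$. Since
$\eps$ is arbitrary, $UP^{2n+1}f\to g$ in both senses. Applying $PU$ and
then $P$, we obtain, again in both senses,
\[
f_{2n}\to h:=PUg,\qquad f_{2n+1}\to Ph.
\]

It remains to check invariance. In \eqref{flat}, let $n\to\infty$ through
the even integers and, separately, through the odd integers; then let
$\eps\to0$. This shows that neither $h$ nor $Ph$ depends on $i$. But for
$h=h(x)$ we have $Ph(x,i)=h(T_ix)$. Hence $h\circ T_i=h\circ T_{-j}$, that
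is, $h\circ T_iT_j=h$, almost everywhere for all $i,j\in\A$. So $h$ is
$F_m^2$-invariant. \qed

\section{Proofs of Lemmas \ref{osc} and \ref{rota}}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{osc}]
If $D(v)=0$, then every bracket in \eqref{loss} vanishes, and strict
convexity gives
\begin{equation}\label{equal}
v_j=v_k\quad\text{whenever } p_{ij}p_{ik}>0\text{ for some } i.
\end{equation}
Any $i\notin\{-j,-k\}$ will do, and such an $i$ exists because $|\A|\ge4$.
Thus $D$ vanishes only on constant vectors.

Next, $D(tv)=tD(v)$ for $t\ge0$, because $\Phi(ta)=t\Phi(a)+a\Phi(t)$ and
the term linear in $a$ cancels in each bracket. So it is enough to consider
vectors with $\max_k v_k=1$. Let $K$ be the set of those among them for
which $|v_j-v_i|\ge\eps v_i$ for some $i,j$. Outside $K$ the required
inequality is immediate. The set $K$ is compact and contains no constant
vector, so the continuous function $D$ is at least some $\delta>0$ on $K$.
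There $|v_j-v_i|\le1\le D(v)/\delta$ for all $i,j$, and we take
$C_\eps=1/\delta$.
\end{proof}

For completeness we include Rota's argument for Lemma~\ref{rota}. It rests
on Doob's convergence theorem and $L\log L$ inequality for reversed
martingales \cite[Ch.~VII, \S\S3--4]{Doo}: \emph{if
$\mathcal F_0\supset\mathcal F_1\supset\cdots$ are sigma-algebras in a
probability space and $\xi\in L\log L$, then $M_n=E(\xi\mid\mathcal F_n)$
converges almost surely, and $\sup_n|M_n|$ is integrable.}

\begin{proof}[Proof of Lemma \ref{rota}]
Let $y_0,y_1,\dots$ be the Markov chain on $Y$ that starts with law $\eta$
and jumps from $(x,i)$ to $(T_jx,-j)$ with probability $p_{-i,j}$. (It is
determined by its starting point in $X$ and an independent finite Markov
chain on $\A$, so it exists for any probability space $X$.) Its transition
operator is $SU=P^*$, and hence every $y_n$ has law $\eta$. For bounded
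measurable $u$,
\[
E\big[f(y_0)u(y_n)\big]=\int f\cdot(P^*)^nu\,d\eta
=\int P^nf\cdot u\,d\eta=E\big[P^nf(y_n)\,u(y_n)\big].
\]
Together with the Markov property, this gives
\[
M_n:=P^nf(y_n)=E\big(f(y_0)\mid y_n\big)
=E\big(f(y_0)\mid y_n,y_{n+1},\dots\big).
\]
By Doob's theorems, $M_n$ converges almost surely and has an integrable
majorant. By dominated convergence for conditional expectations,
\[
(P^*)^nP^nf(y_0)=E(M_n\mid y_0)
\]
converges almost surely and in $L_1$. As $y_0$ has law $\eta$, this is the
claim.
\end{proof}

This establishes Theorem~\ref{main}.

\section{Proof of Theorem \ref{irr}}

The assumption that $\Pi$ generates the free group was used only once, to
deduce from \eqref{equal} that $v$ is constant. Strict irreducibility gives
the same conclusion. Indeed, by \eqref{sym}, $p_{ij}>0$ if and only if
$p_{-j,-i}>0$. So \eqref{equal} says that $v_j=v_k$ whenever
$(\Pi\Pi^T)_{-j,-k}>0$, and $v$ is constant because $\Pi\Pi^T$ is
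irreducible. Hence Lemmas~\ref{osc} and~\ref{powers} hold for strictly
irreducible $\Pi$, which proves the first assertion.

Let $1<q<\infty$. For bounded $\varphi$, convergence in $L_q$ follows from
convergence almost everywhere. It extends to every $\varphi\in L_q$,
because bounded functions are dense and the operators $s_{2n}^\Pi$ are
contractions of $L_q$. \qed

\end{document}
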